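\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\qed{{\hfill $\Box$}\vspace{0.3cm}}
\def\pf{\noindent{\bf Proof:} }

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\Large\bf Singularities of Higher Codimension\\
\vspace{0.2cm}
and the Limits of the Mather--Yau Theorem}\footnote{{\bf Mathematics Subject Classification:} 32S05, 32S10, 14B05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl\noindent
Let $X$ be a complex space germ and $\cA_k(X)$ the quotient of its local ring by $\mm^k$ times its Jacobian ideal. We show that for $k\ge1$ every singular complete intersection is determined by its dimension and $\cA_k(X)$. Outside this class the Mather--Yau theorem fails for every $k\ge0$. There are families with arbitrarily many moduli on which $\cA_k$ is constant, both among irreducible curves in $\CC^3$ and among Gorenstein isolated singularities of any positive dimension.
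\end{quotation}

\section{Introduction}\label{intro}

Write $\OO_e$ for the ring of convergent power series in $x_1,\dots,x_e$ and $\mm$ for its maximal ideal. Let $X\subset(\CC^e,0)$ be a complex space germ of pure dimension $d$, with ideal $I(X)$. Denote by $M(X)$ the ideal of the minors of size $e-d$ of the Jacobian matrix of a system of generators of $I(X)$. For $k\ge0$ put
$$
J_k(X):=I(X)+\mm^kM(X),\qquad \cA_k(X):=\OO_e/J_k(X).
$$
The image of $M(X)$ in $\OO_X$ is the $d$th Fitting ideal of the module of K\"ahler differentials, so $\cA_k(X)$ depends only on the biholomorphic type of $X$. It is finite-dimensional if $X$ has an isolated singularity. The algebra $\cA_0(X)$ is the local ring of the {\it singular subspace}\, of $X$. For a hypersurface it is the {\it moduli algebra}.

Mather and Yau \cite{MY} proved that an isolated hypersurface singularity of given dimension is determined by $\cA_0$, and also by $\cA_1$; for larger $k$ see \cite{GP}. Their theorem turns the biholomorphic equivalence problem into a problem about finite-dimensional algebras. It is the basis of the criterion of Fels, Isaev, Kaup and Kruzhilin \cite{FIKK} for the equivalence of quasi-homogeneous singularities, and of the reconstruction methods in \cite{IK}, \cite{OR}. Any attempt to carry such methods to other singularities first meets the question of where the Mather--Yau theorem remains true.

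For isolated complete intersection singularities and the algebra $\cA_0$, this question was raised by Dimca \cite{D}, who answered it affirmatively in the homogeneous and zero-dimensional cases. The extensions to more general germs use other data. Gaffney and Hauser \cite{GH} work with the cokernel of the Jacobian matrix as a module; see also Kerner \cite{K}, who treats this module and related algebras in any characteristic. Cutkosky and Srinivasan \cite{CS} divide by a sufficiently high power of the Jacobian ideal; see also \cite{MS}.

In this paper we consider the algebras $\cA_k$ themselves. We first show that for $k\ge1$ the Mather--Yau theorem holds for all complete intersections, in every codimension and with no assumption on the singular locus (see Theorem \ref{main1}). The classical proof joins two equations by a line and uses the fact that the generators of $J_k$ depend linearly on the equation. This is no longer so in higher codimension. In Section \ref{section1} we replace the line by the logarithm of an operator that compares two systems of generators of $J_k$.

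Our principal result is that the theorem breaks down in the simplest classes beyond complete intersections. For every $k\ge0$ we obtain families of irreducible curves in $\CC^3$, of fixed multiplicity and with arbitrarily many moduli, on which the ideal $J_k$ is constant. The number of these moduli is at least a fixed positive fraction of $\dim\cA_k$ (see Theorem \ref{main2}). Families with constant $J_k$ and arbitrarily many moduli also exist among Gorenstein isolated singularities of every positive dimension (see Theorem \ref{main3}). In dimensions two and higher, $\cA_k$ does not even decide whether a normal Gorenstein singularity is quasi-homogeneous (see Theorem \ref{main4}). For hypersurfaces, in contrast, a grading of the moduli algebra characterizes quasi-homogeneity \cite{XY}.

All these germs are non-Cartier divisors on cyclic quotient singularities. The ideal of such a divisor consists of multiples $\ell f$ of one semi-invariant function $f$, where every $\ell$ vanishes at the origin. A perturbation $h$ of $f$ can therefore be non-trivial although all the products $\ell h$ lie in $J_k$. We develop this construction in Section \ref{section2} and apply it in Section \ref{section3}; Example \ref{explicit} gives three explicit equations. Dimca's question, which concerns complete intersections and $k=0$, is not settled here.

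\section{Complete Intersections and\\ Logarithms of Comparison Operators}\label{section1}

In this section $k\ge1$. We begin by working in $R:=\CC[[x_1,\dots,x_e]]$, whose maximal ideal is again denoted by $\mm$. We say that a vector, matrix or derivation lies in $\mm^j$ if all its entries or coefficients do. Automorphisms and derivations of $R$ act on vectors componentwise. Two columns $f,g\in R^r$ are {\it contact equivalent}\, if $g=A\psi(f)$ for an invertible matrix $A$ over $R$ and an automorphism $\psi$.

Fix $r\ge2$. For a column $f\in\mm^2R^r$, let $\sigma(f)\in R^l$ list, in a fixed order, the products of the monomials of degree $k$ with the $r\times r$ minors of the Jacobian matrix of $f$. Put
$$
s(f):=\begin{pmatrix}f\\ \sigma(f)\end{pmatrix}\in R^r\oplus R^l.
$$
Matrices acting on $R^r\oplus R^l$ will be written in the corresponding block form.

\begin{proposition}\label{basic}\sl Let $f,g\in\mm^2R^r$ and $j\ge1$.
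\begin{itemize}
\item[\rm(i)] If $g-f\in\mm^j$, then $\sigma(g)-\sigma(f)\in\mm^{j+1}$.
\item[\rm(ii)] There is an $R$-linear map $C\mapsto\zeta_C$, from $r\times l$ matrices to derivations lying in $\mm^2$, such that $\zeta_C(f)=C\sigma(f)$.
\item[\rm(iii)] Let $A-1\in\mm^j$ and $\psi(x_i)-x_i\in\mm^{j+1}$ for all $i$. Then we have $s(A\psi(g))=D\psi(s(g))$ for a matrix $D$ with
$$
D-1\in\mm^j,\qquad D_{11}=A,\qquad D_{21}\in\mm^{j+1}.
$$
\end{itemize}
\end{proposition}

\pf For (i), change the rows of a minor one at a time. Each difference has one row in $\mm^{j-1}$ and $r-1\ge1$ rows in $\mm$, and is multiplied by a monomial of degree $k\ge1$. Statement (ii) is Cramer's rule: the coefficients of $\zeta_C$ are combinations of products of monomials of degree $k$ with minors of size $r-1$.

For (iii), the chain rule expresses the minors of $\psi(g)$ through the $\psi$-images of the minors of $g$ by a matrix congruent to $1$ modulo $\mm^j$. The monomials of degree $k$ are expressed through their $\psi$-images in the same way. This settles the case $A=1$, with a block diagonal $D$. Next, a minor of $Ag$ differs from $\det A$ times the corresponding minor of $g$ by determinants in which one row is a row of $(dA)g$ and the other rows lie in $\mm$. These are combinations of the $g_i$ with coefficients in $\mm^j$. Multiplication by a monomial of degree $k$ puts the coefficients in $\mm^{j+1}$. Composing the two cases gives (iii).\qed

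From now on let $f,g\in\mm^2R^r$ be regular sequences such that the entries of $s(f)$ and those of $s(g)$ generate the same ideal. This condition does not depend on the choice of minimal generators of $(f)$ and $(g)$.

\begin{proposition}\label{initial}\sl After changing the generators of $(f)$, $(g)$ and possibly interchanging $f$, $g$, one has $s(g)=Us(f)$ for an invertible matrix $U$ whose constant term has the form
$$
U_0=\begin{pmatrix}1&*\\0&*\end{pmatrix}.
$$
\end{proposition}

\pf By the Artin--Rees lemma there is a least integer $j_f$ such that $(f)\cap\mm^{j_f+1}\subset\mm\cdot(f)$. By minimality we may choose $f_1\in\mm^{j_f}$, and then $\sigma(f)\in\mm^{j_f+1}$. Do the same for $g$, and assume $j_f\le j_g$.

Over a local ring, two systems of generators of an ideal that have the same length differ by an invertible matrix. Thus $s(g)=Us(f)$ with $U$ invertible. The entries of $U_{21}f=\sigma(g)-U_{22}\sigma(f)$ lie in $(f)\cap\mm^{j_f+1}\subset\mm\cdot(f)$, so $U_{21}(0)=0$. Hence $U_{11}(0)$ is invertible, and we replace $g$ by $U_{11}(0)^{-1}g$.\qed

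Call an operator $\Gamma$ on $R^{r+l}$ a {\it comparison operator}\, if it has the following two properties:
\begin{itemize}
\item $\Gamma(v)=U'\varphi(v)$, where $U'$ is a matrix with constant term $U_0$ and $\varphi$ is an automorphism with $\varphi(x_i)-x_i\in\mm^2$;
\item $\Gamma s(f)=s(g')$ for some $g'$ contact equivalent to $g$.
\end{itemize}
The matrix $U$ of Proposition \ref{initial} is an example. Every comparison operator preserves the $\mm$-adic filtration and acts as $U_0$ on each graded piece.

At each eigenvalue of $U_0$ choose the branch of the logarithm whose value has imaginary part in $(-\pi,\pi]$. This defines $L:=\log\Gamma$ on each finite-dimensional space $(R/\mm^j)^{r+l}$, and hence on $R^{r+l}$. Since $\varphi$ is unipotent on $R/\mm^j$, its logarithm $\zeta$ is a derivation lying in $\mm^2$. The multiplication map
$$
R/\mm^j\otimes_{\CC}(R/\mm^j)^{r+l}\to(R/\mm^j)^{r+l}
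$$
intertwines $\varphi\otimes\Gamma$ with $\Gamma$. It therefore intertwines their logarithms $\zeta\otimes1+1\otimes L$ and $L$. In other words, $L-\zeta$ is $R$-linear, so
\begin{equation}\label{log}
L=B+\zeta,\qquad B(0)=\log U_0=\begin{pmatrix}0&*\\0&*\end{pmatrix},
\end{equation}
for a matrix $B$ over $R$. We now normalize this logarithm.

\begin{proposition}\label{normal}\sl There is a comparison operator for which $B_{11}=0$ and $\zeta+\zeta_{B_{12}}=0$.
\end{proposition}

\pf Suppose that $\Gamma$ satisfies
\begin{equation}\label{step}
B_{11}\in\mm^j,\qquad \zeta+\zeta_{B_{12}}\in\mm^{j+1}.
\end{equation}
For $j=1$ this is automatic. Put
$$
A:=1-B_{11},\qquad \eta:=-\zeta-\zeta_{B_{12}},\qquad\psi:=\exp\eta.
$$
Let $D$ be given by Proposition \ref{basic}(iii), applied to $g'$. Then $\Gamma':=D\psi\Gamma$ is a comparison operator. Write $\log\Gamma'=B'+\zeta'$.

The operator $\Gamma'-\Gamma$ raises orders by at least $j$, and on constant vectors it agrees with $(D-1)U_0$ modulo $\mm^{j+1}$. Take a polynomial $\sum_\nu c_\nu t^\nu$ that agrees with the chosen logarithm to sufficiently high order at all eigenvalues of $U_0$. It computes both $\log\Gamma$ and $\log\Gamma'$ modulo $\mm^{j+1}$. Applying both to constant vectors, we get
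$$
B'-B\equiv\sum_\nu c_\nu\sum_{i=0}^{\nu-1}U_0^{\,i}(D-1)U_0^{\,\nu-i}\pmod{\mm^{j+1}}.
$$
In particular $B'-B\in\mm^j$. All factors on the right are block upper triangular modulo $\mm^{j+1}$, and $\sum_\nu\nu c_\nu=1$ is the derivative of the logarithm at $1$. Hence
$$
B'_{11}\equiv B_{11}+(A-1)=0\pmod{\mm^{j+1}}.
$$

Further, $\varphi-1$ raises orders by at least $1$, and $\psi\varphi-\varphi$ raises them by at least $j$. The logarithmic series therefore gives $\zeta'-\zeta-\eta\in\mm^{j+2}$. We also have $\zeta_{B'_{12}}-\zeta_{B_{12}}\in\mm^{j+2}$ by Proposition \ref{basic}(ii). Thus $\Gamma'$ satisfies (\ref{step}) with $j+1$ in place of $j$.

The successive operators and contact transformations converge $\mm$-adically, and the limit is the required comparison operator.\qed

\begin{proposition}\label{formal}\sl The columns $f$ and $g$ are contact equivalent.
\end{proposition}

\pf Take $\Gamma$ as in Proposition \ref{normal}. The upper component of $Ls(f)$ is
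$$
B_{11}f+B_{12}\sigma(f)+\zeta(f)=0.
$$
Let $w$ be its lower component. With $E(t):=(e^t-1)/t$ we have
$$
s(g')-s(f)=(e^L-1)s(f)=E(L)\begin{pmatrix}0\\w\end{pmatrix}.
$$
Suppose that $w\ne0$, and let $j$ be its order. Then $g'-f\in\mm^j$, and (\ref{log}) yields
$$
\sigma(g')-\sigma(f)\equiv E(B_{22}(0))\,w\pmod{\mm^{j+1}}.
$$
The matrix $E(B_{22}(0))$ is invertible, since no eigenvalue of $B(0)$ lies in $2\pi i\ZZ\setminus\{0\}$. So the left-hand side has order exactly $j$, which contradicts Proposition \ref{basic}(i). Hence $w=0$ and $g'=f$.\qed

We can now prove the main result of this section. The germs in it need not be reduced or have isolated singularities.

\begin{theorem}\label{main1}\sl Let $X$, $\widetilde X$ be singular complete intersection germs of the same dimension, and let $k\ge1$. Then $X$, $\widetilde X$ are biholomorphically equivalent if and only if $\cA_k(X)$, $\cA_k(\widetilde X)$ are isomorphic.
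\end{theorem}

\pf Only sufficiency needs proof. Embed both germs minimally. Then their ideals $J_k$ lie in $\mm^2$, so each germ has the same embedding dimension as its algebra $\cA_k$. Thus both lie in the same $\CC^e$ and have the same codimension $r$. An isomorphism of the algebras lifts to an automorphism of $\OO_e$, so we may assume $J_k(X)=J_k(\widetilde X)$. Let $f$, $g$ be regular sequences defining the two germs.

If $r\ge2$, then $f$, $g$ are formally contact equivalent by Proposition \ref{formal}. By Artin's theorem \cite{A}, a formal solution of the analytic equations $g=A\psi(f)$ can be approximated to any order by a convergent one. This gives a biholomorphism.

If $r=1$, the argument of \cite{MY} applies. Write $s(g)=Us(f)$ with $U$ invertible over $\OO_e$, and put $f_t:=(1-t)f+tg$. Here $s$ is linear, so $s(f_t)=(1-t+tU)s(f)$. The matrix $1-t+tU$ is invertible outside a finite set of values of $t$ that contains neither $0$ nor $1$. Outside this set we obtain $g-f=a_tf_t+\xi_t(f_t)$, where the function $a_t$ and the vector field $\xi_t$ depend holomorphically on $t$, and $\xi_t(0)=0$. Integration along a path from $0$ to $1$ completes the proof.\qed

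\section{Divisors on Cyclic Quotient\\ Singularities}\label{section2}

In this section $k\ge0$ is fixed. Let $n,m\ge2$, and let $S:=\CC\{u_1,\dots,u_n\}$, with maximal ideal $\nn$. For $f\in S$ put
$$
T(f):=(f,\partial f/\partial u_1,\dots,\partial f/\partial u_n).
$$
Let the group $G$ of $m$th roots of unity act by $u_i\mapsto\varepsilon^{\lambda_i}u_i$, where each $\lambda_i$ is prime to $m$. The action is free outside the origin. We give $u_i$ the {\it weight}\, $\lambda_i\in\ZZ/m$ and write $S=\bigoplus_jS_j$ for the decomposition by weights.

The indecomposable invariant monomials have degree at most $m$. They define a map $\pi:\CC^n\to\CC^e$ with image $Z=\CC^n/G$, which is an $m$-fold covering over the manifold $Z\setminus\{0\}$. The homomorphism $\pi^*:\OO_e\to S_0$ is onto. Fix generators $F_j$ of its kernel $I(Z)$.

Fix also a weight $c\ne0$. Let $\delta$ be the least degree of a monomial of weight $-c$, so that $1\le\delta\le m-1$. Choose finitely many monomials $\ell_i$ that generate $S_{-c}$ over $S_0$, with $\ell_1$ a power of $u_2$.

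Let $f\in S_c$ be a polynomial defining a hypersurface germ $V(f)$ with an isolated singularity. Then $X(f):=\pi(V(f))$ is a reduced germ of pure dimension $n-1$, smooth outside the origin, and $\pi^*I(X(f))=fS_{-c}$. For each invariant monomial, choose a monomial in $x$ that pulls back to it. Extending this choice linearly, we get polynomials $P_i(f)$, linear in $f$, with $\pi^*P_i(f)=\ell_if$. They satisfy
\begin{equation}\label{order}
\ord\pi^*\frac{\partial P_i(f)}{\partial x_j}\ge\ord f+\deg\ell_i-m.
\end{equation}
The $F_j$ and the $P_i(f)$ together generate $I(X(f))$.

Choose any $e-n$ of the $F_j$ and any $e-n+1$ of the coordinates. Sending $P$ to the Jacobian determinant of these $F_j$ and $P$ with respect to these coordinates defines a vector field tangent to $Z$. At each point of $Z\setminus\{0\}$ such fields span the tangent space. They lift to $\CC^n\setminus\{0\}$ and extend across the origin by Hartogs' theorem. Let ${\mathcal H}$ be the resulting finite set of vector fields on $(\CC^n,0)$. They are $G$-invariant, and so vanish at the origin. By the Nullstellensatz there is an integer $\kappa$ such that
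\begin{equation}\label{kappa}
\nn^\kappa\frac{\partial}{\partial u_i}\subset\sum_{\xi\in{\mathcal H}}S\,\pi^*(\mm^k)\,\xi,\qquad i=1,\dots,n.
\end{equation}

We first give a condition under which a perturbation leaves $J_k$ unchanged.

\begin{proposition}\label{same}\sl Let $f,g\in S_c$ be polynomials of order at least $2m$. Suppose that for some $N$
$$
\nn^N\subset\nn^\kappa T(f),\qquad\nn^N\subset\nn^\kappa T(g),\qquad g-f\in\nn^{N-\delta}.
$$
Then $J_k(X(f))=J_k(X(g))$, and the image of this ideal under $\pi^*$ contains $S_0\cap\nn^N$.
\end{proposition}

\pf Both ideals contain $\ker\pi^*$, so it suffices to compare their images. By (\ref{kappa}), an element of $\nn^N$ is an $S$-linear combination of $f$ and the functions $\pi^*(x^\alpha)\xi(f)$, where $|\alpha|=k$ and $\xi\in{\mathcal H}$. All these functions have weight $c$. If the element is invariant, we may therefore take the coefficients in $S_{-c}$. Now
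$$
\ell_i\xi(f)=\xi(\ell_if)-\xi(\ell_i)f.
$$
The first term on the right is the pull-back of a minor of size $e-n+1$ for $X(f)$, and the second lies in $fS_{-c}$. Hence $S_0\cap\nn^N\subset\pi^*J_k(X(f))$. The same holds for $g$.

It remains to see that the generators of the two images agree modulo $\nn^N$. Put $h:=g-f$, so that $\ell_ih\in\nn^N$. The difference of two corresponding minors is a sum of determinants, each having a row $dP_i(h)$. If all the other rows are of the form $dF_j$, the determinant pulls back to $\pm\xi(\ell_ih)$ with $\xi\in{\mathcal H}$. This lies in $\nn^N$, because $\xi$ vanishes at the origin. Otherwise there is a second row of the form $dP_j(f)$ or $dP_j(h)$. By (\ref{order}) the two rows pull back into $\nn^{N-m}$ and $\nn^m$, respectively, and the result again lies in $\nn^N$.\qed

Next we need a way to recognize non-trivial perturbations. Let $\Lambda$ be the pull-back by $\pi$ of the Jacobian matrix of the $F_j$. By the Artin--Rees lemma there is an integer $\rho\ge0$ such that, for all $j\ge\rho$,
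\begin{equation}\label{rho}
\hbox{every element of $\Lambda S^e$ of order at least $j$ lies in $\Lambda(\nn^{j-\rho}S^e)$.}
\end{equation}
For $n\ge3$ the following argument is a variant of Schlessinger's proof of the rigidity of quotient singularities \cite{Sc}.

\begin{proposition}\label{descent}\sl Let $f,h\in S_c$ be polynomials. Assume that $f$ has an isolated singularity, has order $p\ge\rho+m$, and has initial form not divisible by $u_2$. Suppose that a derivation $\eta$ of $\OO_e$ satisfies
\begin{equation}\label{trivial}
\eta(F_j)\equiv0,\qquad\eta(P_i(f))\equiv P_i(h)\pmod{I(X(f))}
\end{equation}
for all $i$, $j$. Then $h\in T(f)$ if $n\ge3$, and $h\in T(f)+\nn^{2p-\rho-m}$ if $n=2$.
\end{proposition}

\pf Let $y\in S^e$ have the components $\pi^*\eta(x_j)$. Then $\Lambda y\equiv0$ modulo $f$. At each point outside the origin, $d\pi$ is injective and its image is the kernel of $\Lambda$. We shall write
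$$
y=d\pi(\xi)+y',
$$
with a vector field $\xi$ on $(\CC^n,0)$ and a suitable remainder $y'$.

If $n\ge3$, then $V(f)$ is normal. On $V(f)\setminus\{0\}$ we have $y=d\pi(\xi)$ for a unique holomorphic $\CC^n$-valued function $\xi$. It extends to $V(f)$, and then to $(\CC^n,0)$. Thus we can take $y'\in fS^e$.

If $n=2$, then (\ref{rho}) gives $y'\in\nn^{p-\rho}S^e$ with $\Lambda y'=\Lambda y$. Then $y-y'=d\pi(\xi)$ outside the origin, and $\xi$ extends by Hartogs' theorem.

In both cases (\ref{trivial}) and the chain rule yield
$$
\ell_1\bigl(h-\xi(f)\bigr)\equiv\sum_jy'_j\,\pi^*\frac{\partial P_1(f)}{\partial x_j}\pmod f.
$$
For $n\ge3$ the right-hand side is divisible by $f$. For $n=2$ it has order at least $2p-\rho-m+\deg\ell_1$, by (\ref{order}). By the assumption on the initial form, $u_2$ is not a zero divisor in the associated graded ring of $S/(f)$. We may therefore cancel $\ell_1$, and the assertion follows.\qed

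We now specify the polynomials. Write $u:=u_1$, $v:=u_2$, and consider
\begin{equation}\label{f}
f:=u^p+v^q+u^av^b+\sum_{i=3}^nu_i^p.
\end{equation}
Assume that $f\in S_c$ and that
\begin{equation}\label{cond}
\begin{gathered}
p\le q<a+b,\qquad q-p\le b-a,\qquad 2a\ge p,\\
p-b\ge\max\{\kappa+2,\ \rho+m,\ 2m+1\}.
\end{gathered}
\end{equation}
Put
$$
N:=(n-1)(p-2)+b,\qquad h_0:=u^{p-2}v^{b-1}\prod_{i=3}^nu_i^{p-2},
$$
so that $\deg h_0=N-1$. Let $W$ be the span of the monomials of weight $c$ and degree at least $N-\delta$ that divide $h_0$. Since $a\le b$ and $\delta\le m-1$, conditions (\ref{cond}) imply
\begin{equation}\label{gap}
N-(a+b)\ge p-2-a\ge\max\{\kappa,\ 2\delta+1\}.
\end{equation}

\begin{proposition}\label{tjurina}\sl For every $h\in W$ one has
$$
\nn^N\subset\nn^\kappa T(f+h),\qquad W\cap T(f+h)=\{0\}.
$$
\end{proposition}

\pf The ideal $T(f+h)$ is generated by the derivatives $g_i:=\partial(f+h)/\partial u_i$ together with
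$$
g_0:=f+h-\frac1q\,vg_2-\frac1p\sum_{i\ne2}u_ig_i.
$$
We have $a/p+b/q>1$, and $\ord h>a+b$ by (\ref{gap}). So, up to non-zero factors, the initial forms of $g_0,g_1,\dots,g_n$ are
\begin{equation}\label{monomials}
u^av^b,\quad u^{p-1},\quad v^{q-1},\quad u_3^{p-1},\ \dots,\ u_n^{p-1}.
\end{equation}
These have degree at most $a+b$. Since $a+q\le b+p$, every monomial of degree $N$ is divisible by one of them. Nakayama's lemma gives $\nn^N\subset\nn^{N-a-b}T(f+h)$, and the first assertion follows from (\ref{gap}).

Now suppose that $h'=\sum_ic_ig_i$ belongs to $W$. We first reduce to the case $h=0$. Let $\nu:=\min_i\ord(c_ig_i)$. If $\nu<N-\delta$, the terms of degree $\nu$ give a non-trivial relation among the monomials (\ref{monomials}). Then $\nu$ is at least the degree of the least common multiple of two of them, so $\nu\ge p-1+a$. In either case, for all $i$,
$$
\ord c_i\ge\min\{N-\delta,\ p-1+a\}-(a+b)\ge\delta+1.
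$$
The contribution of $h$ to each $g_i$ has order at least $N-\delta-1$. Hence $h'\in T(f)+\nn^N=T(f)$.

Expand $h'$ in monomials in $u_3,\dots,u_n$; each exponent is at most $p-2$. Every coefficient $H$ of this expansion is a polynomial of degree at most $p-2$ in $u$ and at most $b-1$ in $v$. It satisfies
$$
H=C_0u^av^b+C_1(pu^{p-1}+au^{a-1}v^b)+C_2(qv^{q-1}+bu^av^{b-1})
$$
for some $C_0,C_1,C_2\in\CC\{u,v\}$. Modulo $u^{a-1}$ this reads $H\equiv qC_2v^{q-1}$. As $H$ has degree less than $q-1$ in $v$, it follows that $u^{a-1}$ divides $C_2$. Since $2a-1\ge p-1$, the whole right-hand side then lies in $(u^{p-1},v^b)$. Therefore $H=0$, and so $h'=0$.\qed

The three propositions combine into the main result of this section.

\begin{theorem}\label{family}\sl Let $f\in S_c$ satisfy {\rm(\ref{f})}, {\rm(\ref{cond})}, and put $X_h:=X(f+h)$ for $h\in W$. Then the ideal $J_k(X_h)$ does not depend on $h$, whereas each biholomorphic equivalence class contains $X_h$ for at most finitely many $h$.
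\end{theorem}

\pf The first statement follows from Propositions \ref{same} and \ref{tjurina}.

Suppose that the germs $X_h$ are equivalent to one another for all $h$ in an infinite set. Let $Y$ be an irreducible component of positive dimension of the Zariski closure of this set. For $\nu\ge1$ let $I_\nu(h)$ be the image of $I(X_h)$ in $\OO_e/\mm^\nu$. It is spanned by vectors that depend polynomially on $h$. So on a non-empty Zariski open subset of $Y$, the map $h\mapsto I_\nu(h)$ is a morphism to a Grassmannian.

An equivalence of two germs in $\CC^e$ extends to the ambient germ. Hence this morphism sends a Zariski dense set into a single orbit of the algebraic group ${\rm Aut}(\OO_e/\mm^\nu)$. Since orbits are locally closed, it sends a non-empty Zariski open subset $Y_\nu\subset Y$ into that orbit.

By Baire's theorem there is a smooth point $h$ of $Y$ that belongs to every $Y_\nu$. Let $h'\in W$ be a non-zero tangent vector to $Y$ at $h$. For each $\nu$, the derivative of $I_\nu$ in the direction $h'$ is tangent to the orbit, and is therefore induced by a derivation. This means that the linear system (\ref{trivial}), with $f+h$, $h'$ in place of $f$, $h$, is solvable modulo $\mm^\nu$ for every $\nu$. By Krull's intersection theorem it is solvable exactly.

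We now apply Proposition \ref{descent}. If $n=2$, then (\ref{cond}) gives $2p-\rho-m\ge p+b>N$, and $\nn^N\subset T(f+h)$. So for every $n$ we get $h'\in T(f+h)$, which contradicts Proposition \ref{tjurina}.\qed

\section{Application to Space Curves and\\ Gorenstein Singularities}\label{section3}

We say that a family of germs {\it has $w$ moduli}\, if its equations depend polynomially on a parameter in $\CC^w$ and each biholomorphic equivalence class occurs for at most finitely many parameters. Note that $J_k(X)$ is constant in the families below, which is stronger than the algebras $\cA_k(X)$ being isomorphic.

We start with $n=2$ and $(\lambda_1,\lambda_2)=(1,-1)$. Then
$$
\pi=(x,y,z)=(u^m,v^m,uv),\qquad Z=\{xy=z^m\}\subset\CC^3.
$$
Up to constant factors, ${\mathcal H}$ consists of
$$
u\,\partial_u-v\,\partial_v,\qquad v^{m-1}\partial_u,\qquad u^{m-1}\partial_v.
$$
The $S$-module they generate contains $u^m\partial_u$ and $v^m\partial_v$, and hence all vector fields with coefficients in $\nn^{2m-2}$. Moreover, $S\pi^*\mm\supset\nn^m$, and $\Lambda=(v^m,u^m,-m(uv)^{m-1})$ has monomial entries. So in (\ref{kappa}), (\ref{rho}) we may take
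\begin{equation}\label{constants}
\kappa=(k+2)m-2,\qquad\rho=2m-2.
\end{equation}

\begin{theorem}\label{main2}\sl For every $k\ge0$ there exist, for arbitrarily large $w$, families of reduced irreducible curve germs $X\subset(\CC^3,0)$ of multiplicity $4k+19$ that have $w$ moduli and constant ideal $J_k(X)$. They can be chosen so that
$$
w\ge\frac{\dim\cA_k(X)}{6(3k+16)^2}\,.
$$
\end{theorem}

\pf Take any integer $c\ge1$, and put
$$
m:=2c+1,\qquad p:=(2k+9)m+c,\qquad q:=p+1,
$$
$$
b:=(k+6)m-1,\qquad a:=b-c-1.
$$
The three monomials of $f$ have weight $c$. Further, $2a=(2k+11)m-3$ and $p-b=(k+3)m+c+1$. By (\ref{constants}), conditions (\ref{cond}) hold, so Theorem \ref{family} applies.

Here $\delta=c$ and $h_0$ has weight $c$. Thus $W$ contains $h_0/(uv)^j$ for $0\le2j\le c-1$, and $w:=\dim W\ge c/2\ge m/6$.

The Newton polygon of $f+h$ has a single edge, joining $(p,0)$ to $(0,q)$, and $p$, $q$ are coprime. Hence $V(f+h)$ is irreducible, and $u$, $v$ have orders $q$, $p$ on its normalization. The map $V(f+h)\to X_h$ has degree $m$, so $x$, $y$, $z$ have orders $q$, $p$, $(p+q)/m$ on the normalization of $X_h$. The least of these is $(p+q)/m=4k+19$.

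Finally, put $K:=3k+16$, so that $N<Km$. By Proposition \ref{same}, the algebra $\cA_k(X_h)$ is spanned by the monomials $z^ix^j$ and $z^iy^j$ with $2i<Km$ and $j<K$. Their number is at most $(Km+1)(2K-1)/2\le K^2m\le6K^2w$.\qed

Gorenstein germs of codimension two are complete intersections. To obtain Gorenstein examples we therefore pass to higher codimension, by letting $G$ act by scalars.

\begin{theorem}\label{main3}\sl For every $k\ge0$ and $d\ge1$ there exist families of irreducible Gorenstein isolated singularities of dimension $d$ that have arbitrarily many moduli and constant ideal $J_k$. For $d\ge2$ these germs are normal. A family of Gorenstein curves with one modulus and constant $J_k$ exists already in $\CC^4$.
\end{theorem}

\pf Put $n:=d+1$. Take an odd $m>n$, all $\lambda_i=1$, and $c:=n$. Then $\delta=m-n$ and $e=\binom{m+d}{d}$. Choose $p\equiv n\pmod m$, and put $q:=p+m$. Choose $a$, $b$ with
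$$
|a-3p/5|\le m,\qquad|b-4p/5|\le m,\qquad N\equiv0,\quad a+b\equiv n\pmod m.
$$
Then $f\in S_c$. Since $\kappa$, $\rho$ do not depend on $p$, conditions (\ref{cond}) hold for large $p$, and Theorem \ref{family} applies.

For large $p$, every monomial of degree $\delta-1$ divides $h_0$. The quotient has degree $N-\delta\equiv n\pmod m$, so it belongs to $W$. Hence $\dim W\ge\binom{m-2}{d}$, which is unbounded in $m$. The values $d=1$, $m=3$ give the family in $\CC^4$.

Let $V:=V(f+h)$. For $d\ge2$ this germ is normal, and so is its quotient $X_h$. For $d=1$ it is irreducible as in the previous proof, since $\gcd(p,q)=\gcd(2,m)=1$.

The ring $\OO_{X_h}=\OO_V^{\,G}$ is Cohen--Macaulay, and its dualizing module is the invariant part of the dualizing module of $V$. The latter is freely generated by $du_1\wedge\dots\wedge du_n/d(f+h)$. This form is invariant because $c=n$. Hence $X_h$ is Gorenstein.\qed

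Recall that a germ is {\it quasi-homogeneous}\, if it can be defined by weighted homogeneous polynomials with positive weights.

\begin{theorem}\label{main4}\sl For every $k\ge0$ and $d\ge2$ there are normal Gorenstein isolated singularities $X$, $\widetilde X$ of dimension $d$ such that $J_k(X)=J_k(\widetilde X)$, the germ $X$ is the cone over a projective manifold, and $\widetilde X$ is not quasi-homogeneous.
\end{theorem}

\pf Take $n=c=d+1$, $m=d^2$, and all $\lambda_i=1$, so that $\delta=d^2-d-1$. For a large $p\equiv n\pmod m$, put
$$
f:=\sum_{i=1}^nu_i^p,\qquad h:=(u_1\cdots u_n)^{p-d},\qquad g:=f+h,\qquad N:=n(p-2)+1.
$$
Then $f,g\in S_c$ and $\deg h=N-\delta>p$. The partial derivatives of both $f$ and $g$ have the initial forms $pu_i^{p-1}$. Hence $\nn^N$ lies in both $\nn^{N-p+1}T(f)$ and $\nn^{N-p+1}T(g)$. For large $p$, Proposition \ref{same} shows that $X:=X(f)$ and $\widetilde X:=X(g)$ have the same ideal $J_k$.

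As in the preceding proof, both germs are normal and Gorenstein. The germ $X$ is the cone over a Veronese embedding of the Fermat hypersurface.

Suppose that $\widetilde X$ is quasi-homogeneous. After its parameter is replaced by a suitable power, the contracting $\CC^*$-action lifts to the finite covering $V(g)\setminus\{0\}$ of $\widetilde X\setminus\{0\}$. By normality it extends to $V(g)$. So $V(g)$ is quasi-homogeneous, and $g$ lies in the ideal of its partial derivatives (see \cite{Sa}). This ideal then contains
$$
\sum_iu_i\frac{\partial g}{\partial u_i}-pg=(\deg h-p)\,h.
$$
But its ideal of initial forms is $(u_1^{p-1},\dots,u_n^{p-1})$, because these forms are a regular sequence. That ideal does not contain $h$, which is a contradiction.\qed

We close with an explicit family.

\begin{example}\label{explicit}\rm For $t\in\CC$ let $X_t\subset(\CC^3,0)$ be given by
$$
\begin{aligned}
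&xy-z^2=0,\\
&x^8+y^7z+z^9+t\,x^3z^8=0,\\
&y^8+x^7z+yz^8+t\,x^2z^9=0.
\end{aligned}
$$
Under $(x,y,z)=(u^2,v^2,uv)$, the left-hand sides of the last two equations become $uf_t$ and $vf_t$, where
$$
f_t:=u^{15}+v^{15}+u^8v^9+t\,u^{13}v^8.
$$
Thus $X_t=X(f_t)$ for $m=2$, $c=1$, and $X_t$ is a reduced curve with fifteen smooth branches.

Here $p=q=15$, $a=8$, $b=9$, $N=22$ and $W=\CC\,u^{13}v^8$. By (\ref{constants}), conditions (\ref{cond}) hold for $k=0$ and $k=1$. So the ideals $J_0(X_t)$, $J_1(X_t)$ contain $\mm^{11}$ and do not depend on $t$, while each $X_t$ is biholomorphic to only finitely many members of the family. Neither of the two algebras of Mather and Yau distinguishes these curves.
\end{example}

\end{document}
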